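\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Was}{\mathsf{W}_1}
\newcommand{\da}{\mathsf{d}_\alpha}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Phat}{\P^{\hat G_n(Z)}}
\newcommand{\PG}{\P^{G(Z)}}
\newcommand{\PGs}{\P^{G^*(Z)}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
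\allowdisplaybreaks

\title{An elementary proof of the oracle inequality for Vanilla GANs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
Kunkel and Trabs proved an oracle inequality in Wasserstein distance for Vanilla GANs with Lipschitz discriminators. We prove it in about half a page, in the same generality and with an explicit constant. The logistic objective is half a difference of means minus a $\log\cosh$ term, and the only analytic input is $1\le\cosh s\le e^{s^2/2}$. We also recover their results on Vanilla GANs with ReLU networks. There a finite maximum of cones replaces the approximation theory in Sobolev spaces. Placing the cones at the observations shows that the oracle inequality holds for Lipschitz networks with $O(n)$ weights, without any discriminator approximation error.
\end{minipage}
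\end{center}

\section{Introduction}

A \textit{Generative Adversarial Network} (GAN) estimates the law $\P^*$ of a random variable $X$ by the law of $G(Z)$, where $Z$ is noise and $G$ is fitted to the data. In the \textit{Vanilla GAN} of \citet{Goodfellow}, the generator $G$ solves
\begin{equation}\label{eq:game}
\inf_{G\in\cG}\sup_{D\in\mathcal D}\E\big[\log D(X)+\log\big(1-D(G(Z))\big)\big].
\end{equation}
If all measurable discriminators $D$ are allowed, the inner supremum takes the same value for every generated law that is singular to $\P^*$. It then carries little information about data near a low-dimensional set.

\citet{KT} showed that a Lipschitz constraint on the logit of $D$ repairs this. Their main result, Theorem~4.1, bounds the Wasserstein error of the fitted generator in terms of the best error in $\cG$ and the error of the empirical measure. Their proof first compares \eqref{eq:game} with an $L^2$-penalized transport problem. This uses a nonlinear substitution of the discriminator, which has a singularity and therefore requires restrictions on the range and a bound on a Taylor remainder. The penalty is then removed by rescaling an optimal potential, with a distinction of two cases. For network discriminators they add an approximation theorem based on a Sobolev extension operator, the Bramble--Hilbert lemma, approximate multiplication by networks and interpolation of operators.

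\paragraph{Our contribution.}
We split the logistic loss into its odd and even parts. The odd part gives exactly half the Wasserstein objective. The even part lies between zero and a parabola on the whole real line. Both comparisons with the Wasserstein distance follow from this observation, and the oracle inequality (Theorem~\ref{thm:main}) follows by the triangle inequality. The substitution, the penalized problem, the existence of an optimal potential and the case distinction are not needed. The complete proof is Section~\ref{app:main}, and it relies on no cited result.

The rest of the note shows that the extensions to dimension reduction and to networks are retained. The four tools from approximation theory are replaced by one explicit formula, a maximum of cones. Since this maximum lies below the function it interpolates, it only has to be accurate near the data. We obtain the rate $n^{-\alpha/(2d^*)}$ of \citet{KT}, where $d^*$ is the latent dimension and $\alpha$ the H\"older exponent of the discriminators. Our networks are smaller, and the endpoint $\alpha=1$, which they raise in their discussion, is included.

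\paragraph{Related work.}
The closest work is \citet{KT}, whose results we quote with the numbering of the arXiv version. We keep three of their ideas: comparing the two distances in both directions, testing with a small multiple of a Lipschitz function, and transferring the sampling error to the latent space. Their Lemma~A.1 uses an inequality equivalent to $\cosh s\ge1$. We know of no other proof of their oracle inequality, although we have not compared the presentation in the thesis of \citet{Kunkel}.

The splitting of the logistic loss is well known in other contexts. It underlies the variational bound of \citet{JJ} and the loss factorization of \citet{Patrini}. Rescaling a test function is the usual route to inequalities of Pinsker type, see \citet{BG} and \citet{AH}. For general nonlinear objectives, \citet{Birrell} bounds the error of a GAN in the divergence used for training.

The maximum of cones is the extension formula of \citet{McShane}, and our one-sided use of it is the $c$-transform argument of optimal transport \citep[Chapter~5]{Villani}. Its realization by ReLU networks appears in \citet{BJK} and, with linearly many nonzero weights, in \citet{HGK}. Another approximation by ReLU networks of controlled regularity is given by \citet{HK}. We claim no novelty for this construction and include its short proof for completeness.

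\paragraph{Outline.}
Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:compare} compares the two distances. Section~\ref{sec:oracle} states the oracle inequality and Section~\ref{sec:networks} its versions for networks. Section~\ref{sec:discussion} describes the scope of the results. The proofs are collected in Appendix~\ref{app}.

\section{The logistic objective}\label{sec:setting}

Fix $p\in[1,\infty]$. The sample space $\cX=(0,1)^d$ and the latent space $\cZ=(0,1)^{d^*}$ carry the $\ell_p$-norm $|\cdot|_p$. The diameter of $\cX$ is $\Delta\coloneqq d^{1/p}\in[1,d]$. For $f\colon\cX\to\R$ and $\alpha\in(0,1]$ let
\[
|f|_{\cH^\alpha}\coloneqq\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|_p^\alpha},\qquad
\|f\|_{\cH^\alpha}\coloneqq\max\{\|f\|_\infty,|f|_{\cH^\alpha}\},
\]
and put
\[
\Lip(L,B)\coloneqq\{f:|f|_{\cH^1}\le L,\ \|f\|_\infty\le B\},\qquad
\cH^\alpha(\Gamma)\coloneqq\{f:\|f\|_{\cH^\alpha}<\Gamma\}.
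\]
Every function with $|f|_{\cH^\alpha}<\infty$ is bounded. We write $\P f=\int f\,\mathrm d\P$ and $[x]^{1;1/2}=\max\{x,\sqrt x\}$. For probability measures $\P,\Q$ on $\cX$ set
\[
\da(\P,\Q)\coloneqq\sup_{|f|_{\cH^\alpha}\le1}(\P-\Q)f .
\]
Symmetry and the triangle inequality are immediate. The \textit{Wasserstein distance} is $\Was\coloneqq\mathsf d_1$.

Writing $D=(1+e^{-W})^{-1}$ and adding $\log4$ turns the objective in \eqref{eq:game} into
\[
J_W(\P,\Q)\coloneqq-\P\log\frac{1+e^{-W}}2-\Q\log\frac{1+e^{W}}2 .
\]
The \textit{Vanilla GAN distance} of a nonempty class $\cW$ is $\V_\cW(\P,\Q)\coloneqq\sup_{W\in\cW}J_W(\P,\Q)$.

Let $\P_n$ be the empirical measure of independent observations $X_1,\dots,X_n\sim\P^*$ in $\cX$, and let $Z$ have law $\U$ on $\cZ$. Given a nonempty class $\cG$ of measurable maps $\cZ\to\cX$, we denote the law of $G(Z)$ by $\PG$ and study
\begin{equation}\label{eq:erm}
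\hat G_n\in\operatorname*{arg\,min}_{G\in\cG}\V_\cW(\P_n,\PG).
\end{equation}
Our statements hold for every such minimizer, chosen measurably when expectations are taken. \citet{KT} assume that $\cG$ is compact in order to ensure that a minimizer exists. Compactness plays no other role.

\section{From the logistic objective to the Wasserstein distance}\label{sec:compare}

Up to a quadratic error of known sign, $J_W$ is linear in $W$.

\begin{lemma}\label{lem:split}
For probability measures $\P,\Q$ on $\cX$ and every bounded measurable $W$,
\[
\tfrac12(\P-\Q)W-\tfrac14\|W\|_\infty^2\le J_W(\P,\Q)\le\tfrac12(\P-\Q)W .
\]
\end{lemma}

Taking suprema over Lipschitz functions gives the comparison we need.

\begin{theorem}\label{thm:compare}
Let $L\ge2$ and $B\in[1,\infty]$. All probability measures $\P,\Q$ on $\cX$ satisfy
\[
\frac{3}{4\Delta^2}\Was(\P,\Q)^2\le\V_{\Lip(L,B)}(\P,\Q)\le\frac L2\Was(\P,\Q).
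\]
\end{theorem}

This implies Theorem~3.2 of \citet{KT}. There the upper constant is $L$, and the lower bound is the minimum of a linear term and $\Was(\P,\Q)^2/(2\Delta^2L(L-1))$. Our lower bound does not deteriorate as $L$ grows.

\section{Oracle inequality in Wasserstein distance}\label{sec:oracle}

We can now state the main theorem. Its second line is Theorem~4.1 of \citet{KT}, who assume $L>2$.

\begin{theorem}\label{thm:main}
Let $L\ge2$, $B\in[1,\infty]$ and $c=\Delta\sqrt{2L/3}$. Every minimizer \eqref{eq:erm} for $\cW=\Lip(L,B)$ satisfies
\begin{align*}
\Was(\P^*,\Phat)
&\le\Was(\P_n,\P^*)+c\Big(\Was(\P_n,\P^*)+\inf_{G\in\cG}\Was(\P^*,\PG)\Big)^{1/2}\\
&\le c\Big[\inf_{G\in\cG}\Was(\P^*,\PG)\Big]^{1;1/2}+(1+c)\big[\Was(\P_n,\P^*)\big]^{1;1/2}.
\end{align*}
\end{theorem}

The exponent $1/2$ of the approximation error cannot be improved.

\begin{example}\label{ex:sharp}
Let $d=d^*=1$, $u\in(0,1/6)$ and $h=3u^2$, and let $\U$ be uniform. Put
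\[
\P^*=\tfrac{1+u}2\delta_{1/4}+\tfrac{1-u}2\delta_{3/4}.
\]
Let $\Q_1$ arise from $\P^*$ by exchanging the two weights, and $\Q_2$ by a shift of $h$ to the right. Let $\cG$ consist of two step functions generating $\Q_1$ and $\Q_2$, and let $\cW$ be as in Theorem~\ref{thm:main}. Then $\inf_{G\in\cG}\Was(\P^*,\PG)=h$, but almost surely $\Was(\P^*,\Phat)=\sqrt{h/12}$ for all large $n$.
\end{example}

The proof of Theorem~\ref{thm:main} applies to other discriminator classes at the cost of the term
\[
\eta_\cW\coloneqq\sup_{f\in\Lip(2,1)}\ \inf_{W\in\cW}\|f-W\|_\infty .
\]
Let $\Lip(M,\cZ)$ be the set of $M$-Lipschitz maps $\cZ\to\cX$, and write $\|G\|_\infty=\sup_z|G(z)|_p$. For $n\ge2$ put
\[
r_n\coloneqq\begin{cases}n^{-\alpha/d^*},&d^*>2\alpha,\\ n^{-1/2}\log n,&d^*=2\alpha,\\ n^{-1/2},&d^*<2\alpha.\end{cases}
\]

\begin{theorem}\label{thm:general}
Fix $\alpha\in(0,1]$ and $\Gamma>0$, and suppose that $|W|_{\cH^\alpha}\le\Gamma$ for all $W\in\cW$. Then
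\begin{equation}\label{eq:general}
\Was(\P^*,\Phat)\le\Was(\P_n,\P^*)+\Delta\Big(\frac{2\Gamma}3\inf_{G\in\cG}\da(\P_n,\PG)+\frac83\eta_\cW\Big)^{1/2}.
\end{equation}
For $M>0$ there is a constant $c=c(d,d^*,p,\alpha,\Gamma,M)$ such that for all $n\ge2$
\begin{equation}\label{eq:expected}
\E\big[\Was(\P^*,\Phat)\big]\le c\inf_{G^*\in\Lip(M,\cZ)}\Big(\Was(\P^*,\PGs)^\alpha+\inf_{G\in\cG}\|G-G^*\|_\infty^\alpha+\eta_\cW+r_n\Big)^{1/2}.
\end{equation}
\end{theorem}

For $\alpha=1$, inequality \eqref{eq:general} and the triangle inequality give Theorem~5.1 of \citet{KT}. Inequality \eqref{eq:expected} gives their Theorem~5.2. With $\alpha=1$ and $\cW=\Lip(L,B)$, for which $\eta_\cW=0$, it also gives their Theorem~4.3 on dimension reduction. They write the discriminator error as $\inf_{W\in\cW}\sup_{f\in\Lip(L,B)}\|f-W\|_\infty$, which is at least $\eta_\cW$.

\section{Network discriminators}\label{sec:networks}

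A \textit{ReLU network} with $K$ layers is a composition of $K$ affine maps, with $\sigma(s)=\max\{s,0\}$ applied to each coordinate between consecutive maps. Its neurons are the output coordinates of these maps, and its weights are their matrix and bias entries. Let $\cN_m(k)$ be the set of real functions on $(0,1)^m$ given by ReLU networks with at most $\lceil\log_2k\rceil+3$ layers, at most $42mk$ neurons and at most $42mk$ nonzero weights.

The first result is Theorem~5.3 of \citet{KT}, without the squared logarithm in the numbers of weights and neurons.

\begin{theorem}\label{thm:approx}
Let $L,B>0$, $\alpha\in(0,1)$ and $\varepsilon\in(0,1/2)$. There is an integer $k\le C(d,L,\alpha)\,\varepsilon^{-d/(1-\alpha)}$ such that every $f\in\Lip(L,B)$ admits a network $\Phi\in\cN_d(k)$ with $\|f-\Phi\|_{\cH^\alpha}<\varepsilon$. In particular,
\[
\|f-\Phi\|_\infty\le\varepsilon\qquad\text{and}\qquad\Phi\in\cH^\alpha\big(\max(L,2B)+\varepsilon\big).
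\]
\end{theorem}

Bounding $\eta_\cW$ by this theorem leads to a discriminator size $n^{\kappa}$ with $\kappa$ proportional to the ambient dimension $d$. This can be avoided, because accuracy is needed only near the data. For a nonempty finite set $S$ let $\dist(x,S)\coloneqq\min_{y\in S}|x-y|_1$.

\begin{theorem}\label{thm:network}
Let $\alpha\in(0,1]$, $\Gamma>0$, $k\in\mathbb N$ and $\cN_d(k)\cap\cH^\alpha(\Gamma)\subseteq\cW\subseteq\cH^\alpha(\Gamma)$. For every nonempty $S\subset\cX$ with at most $k$ points,
\[
\Was(\P^*,\Phat)\le\Was(\P_n,\P^*)+\frac2n\sum_{i=1}^n\dist(X_i,S)+2d\Big(\max\{1,\Gamma/2\}\inf_{G\in\cG}\da(\P_n,\PG)\Big)^{1/2}.
\]
\end{theorem}

For $k=n$ we may take $S=\{X_1,\dots,X_n\}$, and the middle term vanishes. With $\alpha=1$, Theorem~\ref{thm:main} therefore holds, with another constant, for Lipschitz networks with $O(dn)$ weights. The class $\cW$ itself does not depend on the data. Fewer points suffice for the rate of convergence.

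\begin{corollary}\label{cor:rate}
Let $\cW$ be as in Theorem~\ref{thm:network} with $k\ge n^{\alpha/2}$, and let $d^*>2\alpha$, $M>0$ and $n\ge2$. Suppose that $\cG$ contains all ReLU networks $\cZ\to\cX$ with at most $\lceil\log_2(n+1)\rceil+3$ layers and at most $42dd^*(n+1)$ neurons and nonzero weights each. Then, with $c=c(d,d^*,p,\alpha,\Gamma,M)$,
\[
\E\big[\Was(\P^*,\Phat)\big]\le c\,n^{-\alpha/(2d^*)}+c\inf_{G^*\in\Lip(M,\cZ)}\Was(\P^*,\PGs)^{\alpha/2}.
\]
\end{corollary}

This contains Corollary~5.4 of \citet{KT}, which assumes $\alpha<1$ and $\Gamma>5$. There the generator and the discriminator have sizes of order $n\log n$ and $n^{\alpha/(2(1-\alpha))}\log^2n$, whereas $n$ and $n^{\alpha/2}$ suffice here.

\section{Discussion and limitations}\label{sec:discussion}

The proof of Theorem~\ref{thm:main} uses no property of the cube except $1\le\Delta<\infty$. It therefore applies on any bounded metric space, with $\Delta\ge1$ an upper bound for the diameter. The penalized comparison in Theorem~3.1 of \citet{KT} is bypassed rather than reproved, and we do not treat their separate theorem on Wasserstein GANs.

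Example~\ref{ex:sharp} concerns the approximation error only and does not show that the rate in $n$ is optimal. As in \citet{KT}, the H\"older or Lipschitz constraint is imposed on the function that a network computes. We do not address how to enforce it in training or how to find the minimizer \eqref{eq:erm}.

\appendix
\section{Appendix}\label{app}

\subsection{Proofs for Section~\ref{sec:compare} and proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Since $(1+e^{\pm s})/2=e^{\pm s/2}\cosh(s/2)$, we have
\begin{equation}\label{eq:split}
J_W(\P,\Q)=\tfrac12(\P-\Q)W-(\P+\Q)\log\cosh(W/2).
\end{equation}
Comparing power series gives $1\le\cosh s\le e^{s^2/2}$. Hence $0\le\log\cosh(W/2)\le\|W\|_\infty^2/8$, and the claim follows because $\P+\Q$ has mass two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
The upper bound is immediate from Lemma~\ref{lem:split}. For the lower bound let $w=\Was(\P,\Q)$. Subtracting the midpoint of its range moves a $1$-Lipschitz function into $\Lip(1,\Delta/2)$, so
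\[
w=\sup_{f\in\Lip(1,\Delta/2)}(\P-\Q)f\le\Delta .
\]
For $f$ in this class, $W=2wf/\Delta^2$ is $2$-Lipschitz and $\|W\|_\infty\le w/\Delta\le1$. Thus $W\in\Lip(L,B)$, and Lemma~\ref{lem:split} gives
\[
\V_{\Lip(L,B)}(\P,\Q)\ge\sup_{f\in\Lip(1,\Delta/2)}\frac{w}{\Delta^2}(\P-\Q)f-\frac{w^2}{4\Delta^2}=\frac{3w^2}{4\Delta^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:compare} and \eqref{eq:erm}, every $G\in\cG$ satisfies
\[
\Was(\P_n,\Phat)^2\le\frac{4\Delta^2}3\V_\cW(\P_n,\Phat)\le\frac{4\Delta^2}3\V_\cW(\P_n,\PG)\le c^2\,\Was(\P_n,\PG).
\]
Two triangle inequalities now give
\[
\Was(\P^*,\Phat)\le\Was(\P_n,\P^*)+c\big(\Was(\P_n,\P^*)+\Was(\P^*,\PG)\big)^{1/2}.
\]
Take the infimum over $G$. The second line of the theorem follows from $\sqrt{a+b}\le\sqrt a+\sqrt b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

The bounds in expectation use two standard facts, both of which are also used by \citet{KT}.
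\begin{itemize}
\item[(F1)] For probability measures $\P,\Q$ on $\cX$ there is a pair $(X,Y)$ with $X\sim\P$, $Y\sim\Q$ and $\E|X-Y|_p=\Was(\P,\Q)$. This is Kantorovich--Rubinstein duality on the closed cube \citep[Theorem~5.10 and Remark~6.5]{Villani}.
\item[(F2)] The empirical measure $\U_n$ of $n\ge2$ independent draws from any law $\U$ on $\cZ$ satisfies $\E[\da(\U_n,\U)]\le Cr_n$ with $C=C(d^*,p,\alpha)$ \citep[Theorem~4]{Schreuder}. Here $\da$ is defined on $\cZ$ as on $\cX$. After subtracting constants, its test functions lie in a fixed H\"older ball.
\end{itemize}

\begin{lemma}\label{lem:sampling}
Let $G^*\in\Lip(M,\cZ)$ and $\mu=\Was(\P^*,\PGs)$. For every measurable $G\colon\cZ\to\cX$,
\[
\E[\da(\P_n,\PG)]\le\mu^\alpha+CM^\alpha r_n+\|G-G^*\|_\infty^\alpha,\qquad
\E[\Was(\P_n,\P^*)]\le\Delta\big(2\mu^\alpha+CM^\alpha r_n\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $(X_i,Y_i)$, $i\le n$, be independent copies of the pair from (F1) for $\P^*$ and $\PGs$, and let $\Q_n$ be the empirical measure of the $Y_i$. Both $\E[\da(\P_n,\Q_n)]$ and $\da(\P^*,\PGs)$ are at most $\E|X_1-Y_1|_p^\alpha\le\mu^\alpha$. The $Y_i$ are distributed as independent copies of $G^*(Z)$, and $|f\circ G^*|_{\cH^\alpha}\le M^\alpha|f|_{\cH^\alpha}$. So (F2) gives $\E[\da(\Q_n,\PGs)]\le CM^\alpha r_n$. Finally, $\da(\PGs,\PG)\le\|G-G^*\|_\infty^\alpha$, and the triangle inequality proves the first claim.

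Taking $G=G^*$ shows that $\E[\da(\P_n,\P^*)]\le2\mu^\alpha+CM^\alpha r_n$. From $\Was\le\Delta$ and $\Was\le\Delta^{1-\alpha}\da$ we get $\Was^2\le\Delta^2\da$. Jensen's inequality gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The functions $s\mapsto\log(1+e^{\pm s})$ are $1$-Lipschitz, so $\V_{\Lip(2,1)}\le\V_\cW+2\eta_\cW$. Theorem~\ref{thm:compare}, \eqref{eq:erm} and Lemma~\ref{lem:split} give, for every $G\in\cG$,
\[
\frac3{4\Delta^2}\Was(\P_n,\Phat)^2\le\V_\cW(\P_n,\PG)+2\eta_\cW\le\frac\Gamma2\da(\P_n,\PG)+2\eta_\cW .
\]
The triangle inequality yields \eqref{eq:general}. For \eqref{eq:expected}, fix $G$ and $G^*$, take expectations using Jensen's inequality and Lemma~\ref{lem:sampling}, and then take infima.
\end{proof}

\subsection{Proofs for Section~\ref{sec:networks}}

\begin{lemma}\label{lem:cones}
\begin{enumerate}
\item[(a)] Every function $x\mapsto\max_{j\le k}(a_j-\lambda_j|x-y_j|_1)$ with $a_j,\lambda_j\in\R$ and $y_j\in\R^m$ belongs to $\cN_m(k)$.
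\item[(b)] Let $f\colon(0,1)^m\to\R$ be $\lambda$-Lipschitz for $|\cdot|_1$, and let $S\subset(0,1)^m$ be finite and nonempty. Then
\[
f_S(x)\coloneqq\max_{y\in S}\big(f(y)-\lambda|x-y|_1\big)
\]
is $\lambda$-Lipschitz for $|\cdot|_1$, and $0\le f-f_S\le2\lambda\dist(\cdot,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $|s|=\sigma(s)+\sigma(-s)$, two hidden layers compute the $k$ numbers $|x-y_j|_1$, using $2mk+k$ neurons and at most $6mk$ nonzero weights. Repeat terms of the maximum until there are $2^q<2k$ of them, where $q=\lceil\log_2k\rceil$. Evaluate the maximum along a binary tree by $\max\{a,b\}=\sigma(a-b)+\sigma(b)-\sigma(-b)$. This takes $q$ hidden layers and the output layer, which together have fewer than $6k$ neurons with at most six nonzero weights each. Both totals are at most $42mk$.

(b) Each term of the maximum is $\lambda$-Lipschitz and at most $f(x)$. The term with index $y$ is at least $f(x)-2\lambda|x-y|_1$.
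\end{proof}

Below we use $|x|_\infty\le|x|_p\le|x|_1\le m|x|_\infty$ on $\R^m$. We write $S_N$ for the centres of the $N^m$ subcubes of side $1/N$ in $(0,1)^m$, so that $\dist(\cdot,S_N)\le m/(2N)$.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Take $\Phi=f_{S_N}\in\cN_d(N^d)$ with $\lambda=L$. The error $g=f-\Phi$ has values in $[0,Ld/N]$ and is $2Ld$-Lipschitz for $|\cdot|_p$. Therefore
\[
|g(x)-g(y)|\le2Ld\min\{N^{-1},|x-y|_p\}\le2Ld\,N^{\alpha-1}|x-y|_p^\alpha .
\]
Thus $\|g\|_{\cH^\alpha}\le2LdN^{\alpha-1}<\varepsilon$ for $N=\lfloor(2Ld/\varepsilon)^{1/(1-\alpha)}\rfloor+1$, and $k=N^d$ has the stated size. The last assertion follows from $\|f\|_{\cH^\alpha}\le\max(L,2B)$, which holds because $\min\{Ls,2B\}\le\max(L,2B)s^\alpha$ for $s\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Put $\Q=\Phat$ and $w=\Was(\P_n,\Q)-2\P_n\dist(\cdot,S)\le d$. By the triangle inequality it suffices to bound $w$ by the last term in the theorem, so we may assume $w>0$.

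Fix $y_0\in S$. Let $f$ be $1$-Lipschitz for $|\cdot|_p$ with $f(y_0)=0$, and form $f_S$ with $\lambda=1$. Integrating $f_S\ge f-2\dist(\cdot,S)$ against $\P_n$ and $f_S\le f$ against $\Q$ gives
\[
(\P_n-\Q)f_S\ge(\P_n-\Q)f-2\P_n\dist(\cdot,S).
\]
The supremum of the right side over $f$ is $w$. Moreover, $f_S(y_0)=0$ and $|f_S(x)-f_S(y)|\le d|x-y|_\infty^\alpha$, so $\|f_S\|_{\cH^\alpha}\le d$.

Let $\gamma=\min\{1,\Gamma/2\}$. The network $W=\gamma wf_S/d^2\in\cN_d(k)$ satisfies $\|W\|_{\cH^\alpha}\le\gamma w/d<\Gamma$ and hence lies in $\cW$. Apply Lemma~\ref{lem:split}, take the supremum over $f$ and use \eqref{eq:erm}. For every $G\in\cG$ we obtain
\[
\frac{\gamma w^2}{4d^2}\le\frac{\gamma w^2}{2d^2}-\frac{\gamma^2w^2}{4d^2}\le\V_\cW(\P_n,\Q)\le\V_\cW(\P_n,\PG)\le\frac\Gamma2\da(\P_n,\PG).
\]
Since $\Gamma/(2\gamma)=\max\{1,\Gamma/2\}$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
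Fix $G^*\in\Lip(M,\cZ)$ and let $\mu=\Was(\P^*,\PGs)$. For the discriminator take $S=G^*(S_N)$, where $S_N\subset\cZ$ and $N=\lfloor k^{1/d^*}\rfloor\ge k^{1/d^*}/2$. As $\dist(\cdot,S)$ is $d$-Lipschitz for $|\cdot|_p$,
\[
\E[\dist(X_1,S)]\le d\mu+\E[\dist(G^*(Z),S)]\le d\mu+\frac{dMd^*}{2N}\le d\mu+dMd^*n^{-\alpha/(2d^*)}.
\]

For the generator let $T=S_{N'}\subset\cZ$ with $N'=\lfloor n^{1/d^*}\rfloor$. Replace each coordinate $f$ of $G^*$ by $\max\{f_T,\min_Tf\}$, where $\lambda=M$. This function has values in $[\min_Tf,\max_Tf]\subset(0,1)$ and differs from $f$ by at most $2M\dist(\cdot,T)$. It has the form in Lemma~\ref{lem:cones}(a) with at most $n+1$ terms, one of slope zero. The $d$ networks have equal depth, and in parallel they form a map $G\in\cG$ with
\[
\|G-G^*\|_\infty\le2\Delta Md^*n^{-1/d^*}.
\]

Take expectations in Theorem~\ref{thm:network} with these $S$ and $G$. Jensen's inequality, Lemma~\ref{lem:sampling} and $\mu\le\Delta\mu^{\alpha/2}$ bound the result by $c\,n^{-\alpha/(2d^*)}+c\,\mu^{\alpha/2}$. Finally, take the infimum over $G^*$.
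\end{proof}

\subsection{Calculations for Example~\ref{ex:sharp}}

We have $\Was(\P^*,\Q_2)=h<u/2=\sqrt{h/12}=\Was(\P^*,\Q_1)$. Since $\P^*-\Q_1=u(\delta_{1/4}-\delta_{3/4})$ and $\P^*+\Q_1=\delta_{1/4}+\delta_{3/4}$, identity \eqref{eq:split} gives
\[
\V_\cW(\P^*,\Q_1)\le2\sup_{s\in\R}(us-\log\cosh s)=(1+u)\log(1+u)+(1-u)\log(1-u)\le2u^2 .
\]
The function $W=h-2\min\{h,\dist(\cdot,\{1/4,3/4\})\}$ belongs to $\Lip(2,1)$. It equals $h$ on the support of $\P^*$ and $-h$ on that of $\Q_2$. By Lemma~\ref{lem:split},
\[
\V_\cW(\P^*,\Q_2)\ge h-h^2/4>2h/3=2u^2 .
\]
By the strong law of large numbers, $|\V_\cW(\P_n,\Q_j)-\V_\cW(\P^*,\Q_j)|\le L\,\Was(\P_n,\P^*)\to0$ almost surely for $j=1,2$. Hence \eqref{eq:erm} eventually selects the generator of $\Q_1$.

\end{document}
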